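\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\fbar}{\bar f}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}
\title[Minimax rates for non-linear inverse learning]{Minimax rates for non-linear statistical inverse learning and the exact order of Tikhonov regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

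\begin{abstract}
We study the recovery of an element from noisy values of its image under a non-linear operator, taken at random points with unknown distribution. The non-linearity is controlled only by a quadratic bound on the Taylor remainder at the true solution. Under a smallness condition, we show that the minimax rate is that of the linearized problem, for every source exponent $r\ge1/2$. For $r<1/2$ there is no rate, and for $r>1/2$ our smallness constant is sharp. We also find the exact worst-case order of Tikhonov regularization. It improves on the bound of Rastogi, Blanchard and Math\'e, but it is not always minimax.
\end{abstract}
\maketitle

\section{Introduction}

We wish to recover an element $f_\rho$ of a Hilbert space $\HH_1$ from independent observations
\[
y_i=A(f_\rho)(x_i)+\varepsilon_i,\qquad i=1,\dots,m.
\]
The non-linear operator $A$ maps a set $\DD\subset\HH_1$ into a reproducing kernel Hilbert space $\HH_2$. The noise is centred, and the distribution of the points $x_i$ is unknown. Given an initial guess $\fbar$, the standard estimator is the Tikhonov minimizer
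\begin{equation}\label{tik}
f_{\zz,\la}\in\argmin_{f\in\DD}\Big\{\frac1m\sum_{i=1}^m\norm{A(f)(x_i)-y_i}^2+\la\norm{f-\fbar}^2\Big\}.
\end{equation}

Two covariance operators are attached to this problem: the operator $L_\rho$ of the kernel, and the operator $T=A'(f_\rho)^*L_\rho A'(f_\rho)$ of the linearization. Suppose that their eigenvalues decay like $j^{-a}$ and $j^{-b}$. Then $b\ge a$, and the gap measures the ill-posedness of $A'(f_\rho)$. For linear $A$ and the source condition $f_\rho-\fbar=T^rg$, Blanchard and M\"ucke \cite{BM} showed that the minimax rate is $m^{-r/(2r+1+1/b)}$ for every $r>0$.

The work closest to ours is that of Rastogi, Blanchard and Math\'e \cite{RBM}. They assume a quadratic bound, with constant $\gamma$, on the Taylor remainder of $A$ at $f_\rho$. They prove that \eqref{tik} has the rate $m^{-r/(2r+1+1/a)}$ if $\frac12\le r\le1$ and $f_\rho-\fbar=T^{1/2}w$ with $\gamma\norm w<\frac12$. Their lower bound needs a range invariance condition, and it matches this rate when $a=b$.

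Later work treats Hilbert scales \cite{Ras,Abh} and $\ell^1$ penalties \cite{ABHR}, under link conditions, conditional stability or variational source conditions; see also the survey \cite{AHM}. Gradient methods are analysed in \cite{AMH} under a tangential cone condition and a range condition. That analysis covers $r<\frac12$, but its bound stops improving at $r=\frac12$. For deterministic noise, the condition $\gamma\norm w<1$ is classical \cite{EKN,Neu}, and Newton-type methods are order optimal when the derivative is Lipschitz and $w$ is small enough \cite{Jin,JT}. A Gauss--Newton method with Hilbert space noise is studied in \cite{BHM}.

We keep the non-linearity condition of \cite{RBM} and obtain the following results, in which $W$ is an upper bound for $\norm w$.
\begin{enumerate}[(a)]
\item The rate $m^{-r/(2r+1+1/b)}$ of the linearized problem is attainable for all $r>\frac12$ if $\gamma W<1$, and for $r=\frac12$ if $\gamma W<1/\sqrt2$. No decay is required of $L_\rho$ (Theorem~\ref{thm:upper}).
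\item This rate is optimal for every operator with a Lipschitz derivative and the corresponding spectrum. Range invariance is not needed (Theorem~\ref{thm:lower}).
\item The worst-case exponent of Tikhonov regularization is exactly the one in Table~\ref{tab} (Corollary~\ref{cor:tik} and Theorem~\ref{thm:tiklower}).
\item There is no rate if $r<\frac12$ or $\gamma W>1$. At $r=\frac12$, statement (a) fails for some value $\gamma W<1$ (Theorem~\ref{thm:sharp}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
&Exponent of $1/m$&Smoothness&Smallness\\\hline
Linear $A$ \cite{BM}&$r/(2r+1+\frac1b)$&$r>0$&none\\\hline
Tikhonov \cite{RBM}&$r/(2r+1+\frac1a)$&$\frac12\le r\le1$&$\gamma W<\frac12$\\\hline
Tikhonov, Cor.~\ref{cor:tik}&$r/\max\{2r+1+\frac1b,\,2+\frac{2r}a\}$&$\frac12\le r\le1$&$\gamma W<1$\\\hline
Theorem~\ref{thm:upper}&$r/(2r+1+\frac1b)$&$r>\frac12$&$\gamma W<1$\\\hline
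Theorem~\ref{thm:upper}&$r/(2r+1+\frac1b)$&$r=\frac12$&$\gamma W<1/\sqrt2$\\\hline
\end{tabular}
\medskip
\caption{Rates in the norm of $\HH_1$. The parameter called $b$ in the upper bounds of \cite{RBM} is our $a$.}\label{tab}
\end{table}

The estimator in (a) is least squares over a finite net, in the tradition of Le Cam and Birg\'e \cite{Bir}. Combining a regression bound with a stability estimate is also a familiar strategy; see \cite{NGW}. The difficulty here is that the source set is defined through the derivative at the unknown point and through the unknown design. Our main step is to show that it nevertheless obeys the same entropy bound as the ellipsoid of the linear theory.

Section~\ref{sec:setup} fixes the assumptions. Section~\ref{sec:rates} states the results, and Section~\ref{sec:disc} discusses them and what they leave open. All proofs are in the appendices.

\section{Setup and basic definitions}\label{sec:setup}

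Let $X$ be a Polish space, and let $Y$, $\HH_1$, $\HH_2$ be real separable Hilbert spaces. The elements of $\HH_2$ are functions $g\colon X\to Y$ with $g(x)=K_x^*g$. The map $x\mapsto K_x$ is measurable and bounded in Hilbert--Schmidt norm, and we rescale the kernel so that $\norm{K_x}_{HS}\le1$. The sample $\zz=(x_i,y_i)_{i=1}^m$ is drawn independently from a distribution $\rho$ with marginal $\rho_X$. Put
\[
L_\rho=\int K_xK_x^*\,d\rho_X(x),\qquad L_\xx=\frac1m\sum_{i=1}^mK_{x_i}K_{x_i}^*.
\]
Both operators have trace at most $1$. The norm of $g$ in $L^2(\rho_X;Y)$ is $\norm g_\rho=\|L_\rho^{1/2}g\|$. We write $\mathcal B(f,s)$ for a closed ball.

\begin{assumption}[Operator]\label{as:op}
The set $\DD$ is closed and convex, with diameter at most $d$. The map $A\colon\DD\to\HH_2$ is Fr\'echet differentiable, and $\norm{A'(f)}\le L$ on $\DD$.
\end{assumption}

\begin{assumption}[True solution and noise]\label{as:noise}
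There is $f_\rho$ with $\mathcal B(f_\rho,d_0)\subset\DD$ such that $\varepsilon=y-A(f_\rho)(x)$ satisfies
\[
\EE[\varepsilon\mid x]=0,\qquad \EE[\norm\varepsilon^n\mid x]\le\tfrac12n!\,\Sigma^2M^{n-2}\quad(n\ge2).
\]
\end{assumption}

\begin{assumption}[Non-linearity]\label{as:nl}
For all $f\in\DD$,
\[
\norm{A(f)-A(f_\rho)-A'(f_\rho)(f-f_\rho)}_\rho\le\tfrac\gamma2\norm{f-f_\rho}^2.
\]
\end{assumption}

In \cite{RBM} the bounds of Assumptions~\ref{as:op} and~\ref{as:nl} are imposed on a sufficiently large ball around $f_\rho$. One then takes for $\DD$ the intersection of the domain of $A$ with a ball around $\fbar$. The radius $d_0>0$ quantifies their requirement that $f_\rho$ be an interior point. We do not assume injectivity or weak closedness.

Let $T=A'(f_\rho)^*L_\rho A'(f_\rho)$. We use index functions $\phi(t)=\sqrt t\,\psi(t)$, where $\psi$ is continuous and non-decreasing on $[0,\infty)$, positive on $(0,\infty)$, and satisfies $\psi(2t)\le D\psi(t)$ for some $D$. This includes all index functions in the upper bounds of \cite{RBM}, and $\phi(t)=t^r$ for every $r\ge\frac12$.

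\begin{assumption}[Source condition]\label{as:source}
We have $f_\rho-\fbar=\phi(T)g$ with $\norm g\le R$, and the element $w=\psi(T)g$ satisfies $\norm w\le W$.
\end{assumption}

The effective dimension of a positive trace class operator $H$ is $\NN_H(\la)=\tr(H(H+\la)^{-1})$.

\begin{assumption}[Effective dimension]\label{as:dim}
For some $b\ge1$, we have $\NN_T(\la)\le\beta\la^{-1/b}$ for all $\la>0$.
\end{assumption}

This holds with $b>1$ if the eigenvalues of $T$ are $O(j^{-b})$ \cite{CDV}, and it always holds with $b=1$ and $\beta=L^2$.

A \emph{problem} consists of the spaces, the kernel, $\fbar$, and an operator satisfying Assumption~\ref{as:op}. For a given problem, $\PP_{\phi,b}$ is the class of all $\rho$, or formally all pairs $(\rho,f_\rho)$, that satisfy Assumptions~\ref{as:noise}--\ref{as:dim}. For $1\le a\le b$, the subclass $\PP^a_{\phi,b}$ is defined by the further condition $\NN_{L_\rho}(\la)\le\beta'\la^{-1/a}$ for all $\la>0$.

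The letters $c,C,m_0$ denote positive constants that may change from line to line. They depend on $\phi$ and on the numerical parameters in the hypotheses, but not otherwise on the problem or on $\rho$.

\section{Convergence rates}\label{sec:rates}

Put $\Psi(t)=t^{\frac12+\frac1{2b}}\phi(t)$ and
\[
\la_m=\Psi^{-1}(m^{-1/2}),\qquad\delta_m=\sqrt{\la_m}\,\phi(\la_m),\qquad\nu_m=m^{-1/2}\log^2m.
\]
For $\phi(t)=t^r$ we have $\phi(\la_m)=m^{-r/(2r+1+1/b)}$.

\subsection{Upper rates of convergence}

The minimax estimator is built in three steps.
\begin{enumerate}[1.]
\item Fix in advance a sequence that is dense among the positive operators on $\HH_2$ of Hilbert--Schmidt norm at most $1$. Let $G$ be its first member with $\|G-L_\xx^{1/2}\|\le m^{-1/2}$. This discretization only serves to make the estimator measurable.
\item Collect the solutions that are compatible with the observed design:
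\[
\Omega=\big\{f_{\rho'}:\ \rho'\in\PP_{\phi,b},\ \|L_{\rho'}^{1/2}-G\|\le2\nu_m\big\}.
\]
Let $\mathcal G\subset\Omega$ be a smallest $\delta_m$-net of $\Omega$ for the pseudometric $\norm{G(A(f)-A(f'))}$, chosen as a function of $G$. It is finite because $G$ is compact.
\item Let $f_\zz$ minimize $\sum_i\norm{A(f)(x_i)-y_i}^2$ over $f\in\mathcal G$. Ties are broken by a fixed order, and $f_\zz=\fbar$ if $\Omega$ is empty.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Suppose that $\psi(0)=0$ and $\gamma W<1$, or that $\gamma W<1/\sqrt2$. Then for $m\ge m_0$ and every $\rho\in\PP_{\phi,b}$, with probability at least $1-1/m$,
\[
\norm{f_\zz-f_\rho}\le C\phi(\la_m),\qquad\norm{A(f_\zz)-A(f_\rho)}_\rho\le C\sqrt{\la_m}\,\phi(\la_m).
\]
\end{theorem}

The next theorem concerns the Tikhonov estimator itself. Compared with the main bound of \cite{RBM}, it has $\NN_T$ in place of $\NN_{L_\rho}$, and the smallness constant is doubled. The kernel now enters only through a lower limit on $\la$.

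\begin{theorem}\label{thm:tik}
Suppose that $\sqrt t/\psi(t)$ is non-decreasing and $\gamma W<1$. There are $c,C$ with the following property. Let $\rho\in\PP^a_{\phi,b}$ and $0<\eta<1$, and let
\begin{equation}\label{cond}
0<\la\le c,\qquad\log(4/\eta)\le c\sqrt m\,\la\,\phi(\la)^{1/a}.
\end{equation}
Then, with probability at least $1-\eta-1/m$, every minimizer in \eqref{tik} satisfies
\[
\norm{f_{\zz,\la}-f_\rho}\le C\bigg\{\phi(\la)+\bigg(\frac1{m\la}+\sqrt{\frac{\NN_T(\la)}{m\la}}\bigg)\log\frac4\eta\bigg\}.
\]
\end{theorem}

Inserting Assumption~\ref{as:dim} gives the following rate.

\begin{corollary}\label{cor:tik}
Let $\phi(t)=t^r$ with $\frac12\le r\le1$, and let $\gamma W<1$. Put
\[
\vartheta=\max\Big\{2r+1+\frac1b,\ 2+\frac{2r}a\Big\},\qquad\tau=\frac{\log^2(4/\eta)}m.
\]
Let $\la=C_1\tau^{1/\vartheta}$ with a sufficiently large constant $C_1$. If $\tau\le c$ and $\rho\in\PP^a_{\phi,b}$, then $\norm{f_{\zz,\la}-f_\rho}\le C\tau^{r/\vartheta}$ with probability at least $1-\eta-1/m$.
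\end{corollary}

We always have $\vartheta\le2r+1+1/a$, so this rate is never slower than that of \cite{RBM}. It is strictly faster whenever $r>\frac12$ and $1<a<b$.

\subsection{Lower rates of convergence}

Below, $\inf_{\hat f}$ is taken over all estimators. The first lower bound holds for each individual operator.

\begin{theorem}\label{thm:lower}
Fix a problem with $\dim Y<\infty$ and $\mathcal B(\fbar,2d_0)\subset\DD$, and fix a marginal $\rho_X$. Put $B_f=L_\rho^{1/2}A'(f)$ and $T_f=B_f^*B_f$. Assume that
\begin{enumerate}[(i)]
\item $\norm{B_f-B_{f'}}\le\gamma\norm{f-f'}$ for $f,f'\in\DD$;
\item $T_f$ satisfies Assumption~\ref{as:dim} for all $f\in\mathcal B(\fbar,d_0)$;
\item the eigenvalues of $T_{\fbar}$ satisfy $t_j\ge\alpha j^{-b}$ for some $\alpha>0$.
\end{enumerate}
Then, with the supremum over all $\rho\in\PP_{\phi,b}$ that have marginal $\rho_X$,
\[
\lim_{s\to0}\liminf_{m\to\infty}\inf_{\hat f}\sup_\rho\mathbb P\big\{\|\hat f-f_\rho\|\ge s\,\phi(\la_m)\big\}=1.
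\]
\end{theorem}

Condition (ii) only ensures that the alternatives belong to the class. Unlike the lower bound of \cite{RBM}, the theorem needs neither a Hilbert--Schmidt Lipschitz condition nor a factorization $\phi(T_f)=R_f\phi(T_{\fbar})$.

The second entry of $\vartheta$ cannot be removed, even if $\la$ is chosen from the data.

\begin{theorem}\label{thm:tiklower}
Let $\phi(t)=t^r$ with $\frac12\le r\le1$, let $1\le a\le b$, and let $R=W\in(0,1]$. Take $L=\beta=M=\Sigma=d_0=1$, $\gamma=\beta'=2$ and $d=6$. For every large $m$ there are a finite-dimensional problem with injective $A$ and a distribution $\rho\in\PP^a_{\phi,b}$ with the following property. With probability tending to one as $m\to\infty$, all minimizers in \eqref{tik}, for all $\la>0$, satisfy
\[
\norm{f_{\zz,\la}-f_\rho}\ge c\,m^{-r/(2+2r/a)}.
\]
\end{theorem}

For $b>1$, apply also Theorem~\ref{thm:lower} to the identity on $\ell^2$, with $\rho_X(\{j\})$ proportional to $j^{-b}$. Together, the two theorems show that $r/\vartheta$ is the exact worst-case exponent of Tikhonov regularization. It equals the minimax exponent if and only if
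\begin{equation}\label{iff}
2r(1-1/a)\ge1-1/b.
\end{equation}

Our last result shows that the restrictions in Theorem~\ref{thm:upper} are needed. In it, the constants that are not mentioned take suitable values independent of $m$.

\begin{theorem}\label{thm:sharp}
Let $(\epsilon_m)$ be any positive sequence tending to zero.
\begin{enumerate}[(i)]
\item There is a problem with $\HH_1=\RR$ and smooth injective $A$ with the following property. If Assumption~\ref{as:source} is replaced by $f_\rho-\fbar=T^rg$, $\norm g\le R$, for any $0<r<\frac12$ and $R>0$, then
\begin{equation}\label{norate}
\liminf_{m\to\infty}\inf_{\hat f}\sup_\rho\mathbb P\big\{\|\hat f-f_\rho\|\ge\epsilon_m\big\}\ge\tfrac12.
\end{equation}
\item For every $\theta>1$ there is a problem with $\HH_1=\RR^2$, smooth injective $A$ and $\gamma W\le\theta$, such that \eqref{norate} holds over $\PP_{\phi,b}$ for every $\phi$ and $b$.
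\item There is an absolute constant $\theta_*<1$ with the following property. Let $\phi(t)=\sqrt t$ and $1\le a\le b$. For every large $m$ there is a finite-dimensional problem with smooth injective $A$ and $\gamma W=\theta_*$ for which
\[
\inf_{\hat f}\sup_{\rho\in\PP^a_{\phi,b}}\mathbb P\big\{\|\hat f-f_\rho\|\ge c\,m^{-1/(4+2/a)}\big\}\ge\tfrac12.
\]
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsubsection*{The two effective dimensions}
In the linear case one may take for $\HH_2$ the range of $A$, so that $a=b$. In the non-linear case $\HH_2$ must also contain the Taylor remainders, and these can be rougher than the range of $A'(f_\rho)$. The Tikhonov estimator can use them to fit the noise, which causes the term $2+2r/a$. The estimator $f_\zz$ avoids this because all its candidates satisfy the source condition. By \eqref{iff}, Tikhonov regularization is minimax for $r=1$, $a\ge2$ and every $b$. It is not minimax for $r=\frac12$ and $a<b$.

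\subsubsection*{Saturation}
Theorem~\ref{thm:upper} holds for all finite orders of smoothness, in both norms, although $A$ is differentiated only once. The prediction bound of \cite{RBM} is stated for $r=\frac12$.

\subsubsection*{The endpoint}
For $r=\frac12$ and $a<b$, the worst case over problems has three regimes. The rate is $m^{-1/(4+2/b)}$ if $\gamma W<1/\sqrt2$. It is $m^{-1/(4+2/a)}$ if $\theta_*\le\gamma W<1$, and there Tikhonov regularization is optimal. For $\gamma W>1$ there is no rate. We have not determined the minimax rate for $1/\sqrt2\le\gamma W<\theta_*$.

\subsubsection*{Parameter choice and computation}
The estimator $f_\zz$ does not use $\rho_X$, but it does use $\phi$, $b$ and the constants of the class. It identifies the minimax rate and is not meant as a practical algorithm. We do not address adaptation or efficient computation.

\appendix

\section{Notation and probabilistic estimates}

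The space $Y^m$ carries the inner product $\inner{u,v}_m=\frac1m\sum_i\inner{u_i,v_i}$. Put $S_\xx g=(g(x_i))_{i=1}^m$, so that $S_\xx^*S_\xx=L_\xx$, and write $\boldsymbol\varepsilon=(\varepsilon_i)_{i=1}^m$.

The doubling condition gives $\psi(t)\ge ct^{\log_2D}$ for $t\le1$, and $\psi$ is bounded there. Hence $cm^{-1/2}\le\la_m\le m^{-c}$ for large $m$, and
\begin{equation}\label{scales}
m\delta_m^2=\la_m^{-1/b}\ge\log m,\qquad\nu_m\le\sqrt{\la_m},\qquad\nu_m/\phi(\la_m)\to0.
\end{equation}

The first estimate is standard; compare \cite{CDV,RBM}.

\begin{proposition}\label{p:noise}
Let $V$ be a bounded operator from a separable Hilbert space into $\HH_2$, and put $H=V^*L_\rho V$. Under Assumption~\ref{as:noise}, with probability at least $1-\eta$,
\[
\|(H+\la)^{-1/2}V^*S_\xx^*\boldsymbol\varepsilon\|\le2\bigg(\frac{M\norm V}{m\sqrt\la}+\Sigma\sqrt{\frac{\NN_H(\la)}m}\bigg)\log\frac2\eta.
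\]
\end{proposition}

\begin{proof}
Let $\xi$ be a centred random element of a Hilbert space with $\EE\norm\xi^n\le\frac12n!S^2Q^{n-2}$ for $n\ge2$. By the Pinelis--Sakhanenko inequality, in the form given in \cite{CDV}, the mean of $m$ independent copies has norm at most $2(Q/m+S/\sqrt m)\log(2/\eta)$ with probability at least $1-\eta$. Apply this to $\xi=(H+\la)^{-1/2}V^*K_x\varepsilon$, with $S^2=\Sigma^2\NN_H(\la)$ and $Q=M\norm V/\sqrt\la$.
\end{proof}

\begin{proposition}\label{p:root}
For $m\ge m_0$, we have $\|L_\xx^{1/2}-L_\rho^{1/2}\|\le\nu_m$ with probability at least $1-1/(2m)$.
\end{proposition}

\begin{proof}
We use the intrinsic Bernstein inequality \cite[Theorem~7.7.1]{Tro}, which extends to Hilbert spaces by finite rank compression \cite{Min}. Let $Z_i$ be independent, centred, self-adjoint Hilbert--Schmidt operators with $\norm{Z_i}\le u$, $\sum\EE Z_i^2\le V$ and $\norm V\le u$. After raising the top eigenvalue of $V$ to $u$, the inequality gives, for $t\ge\sqrt u+u/3$,
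\[
\mathbb P\Big\{\Big\|\sum Z_i\Big\|>t\Big\}\le8\Big(1+\frac{\tr V}u\Big)\exp\Big(-\frac{t^2/2}{u+ut/3}\Big).
\]

Put $E(s)=(L_\rho+s)^{-1/2}(L_\xx-L_\rho)(L_\rho+s)^{-1/2}$. Its norm is the supremum of $|\inner{(L_\xx-L_\rho)v,v}|/\inner{(L_\rho+s)v,v}$, so it is non-increasing in $s$. The operator $E(s)$ is a sum of the above kind, with $u=1/(ms)$ and $V=uL_\rho(L_\rho+s)^{-1}$, and $\tr V/u\le1/s$.

Let $\ell=\log(32m^3)$. For $s\ge\ell/m$, the choice $t=2\sqrt{u\ell}$ gives a probability at most $16me^{-\ell}=1/(2m^2)$. Take a union bound over the values $s=2^{-k}\in[\ell/m,1]$. With probability at least $1-1/(2m)$ we obtain
\[
\norm{E(s)}\le3\sqrt{\frac\ell{ms}}\quad\Big(\frac{2\ell}m\le s\le1\Big),\qquad
\norm{E(s)}\le\frac{2\norm{E(1)}}s\le\frac4s\sqrt{\frac\ell m}\quad(s\ge1).
\]
Now
\[
L_\xx^{1/2}-L_\rho^{1/2}=\frac1\pi\int_0^\infty\big[s(L_\rho+s)^{-1}-s(L_\xx+s)^{-1}\big]\frac{ds}{\sqrt s}.
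\]
The bracket has norm at most $1$. It equals $s(L_\rho+s)^{-1/2}[I-(I+E(s))^{-1}](L_\rho+s)^{-1/2}$, so its norm is at most $\min\{1,2\norm{E(s)}\}$. The integral is therefore bounded by $C\sqrt{\ell/m}\,\log m\le\nu_m$.
\end{proof}

We also need a standard perturbation bound.

\begin{proposition}\label{p:smooth}
Let $\chi\in C_c^\infty(\RR)$. For bounded operators $B_1,B_2$ between two Hilbert spaces and $\la>0$,
\[
\norm{\chi(B_1^*B_1/\la)-\chi(B_2^*B_2/\la)}\le C_\chi\norm{B_1-B_2}/\sqrt\la.
\]
The same holds with $B_iB_i^*$ in place of $B_i^*B_i$.
\end{proposition}

\begin{proof}
Put $H_i=\la^{-1/2}\left(\begin{smallmatrix}0&B_i^*\\B_i&0\end{smallmatrix}\right)$. The operators in question are the diagonal blocks of $\chi(H_i^2)$. Apply Fourier inversion to the test function $t\mapsto\chi(t^2)$, and use $\|e^{isH_1}-e^{isH_2}\|\le|s|\norm{H_1-H_2}$.
\end{proof}

\section{Proof of upper rates}

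Fix $G$ and the corresponding set $\Omega$. Put $F=GA$ and $\nu=2L\nu_m$. For $f\in\Omega$, choose a distribution $\rho'$ as in the definition of $\Omega$, and let $T$ and $w$ be the objects belonging to it. Put $B_f=L_{\rho'}^{1/2}A'(f)$, take the polar decomposition $B_f=UT^{1/2}$, and set $w_f=Uw$. The assumptions give, for all $f'\in\DD$ and $\la>0$,
\begin{gather}
\norm{F(f')-F(f)-B_f(f'-f)}\le\tfrac\gamma2\norm{f'-f}^2+\nu\norm{f'-f},\label{b1}\\
f-\fbar=B_f^*w_f,\qquad\norm{w_f}\le W,\qquad\|1_{[0,\la]}(B_fB_f^*)w_f\|\le R\psi(\la),\label{b2}\\
\operatorname{rank}1_{(\la,\infty)}(B_fB_f^*)\le2\beta\la^{-1/b}.\label{b3}
\end{gather}
For \eqref{b1}, write $G=L_{\rho'}^{1/2}+(G-L_{\rho'}^{1/2})$ and use that $A$ is $L$-Lipschitz.

\begin{proposition}[Stability]\label{p:stab}
Let $\gamma W<1$. For $f_1,f_2\in\Omega$ and $\la>0$,
\[
\norm{f_2-f_1}\le C\big(\la^{-1/2}\norm{F(f_2)-F(f_1)}+\phi(\la)+\nu\big).
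\]
\end{proposition}

\begin{proof}
Write $B_i=B_{f_i}$, $w_i=w_{f_i}$, $h=f_2-f_1$, $e=\norm h$ and $\Delta=F(f_2)-F(f_1)$. We may assume that $e>\nu$.

We begin as in \cite{EKN}. By \eqref{b2}, $e^2=\inner{w_2,B_2h}-\inner{w_1,B_1h}$. By \eqref{b1}, both $B_1h$ and $B_2h$ are within $\frac\gamma2e^2+\nu e$ of $\Delta$. Hence
\begin{equation}\label{mono}
(1-\gamma W)e^2\le\norm{w_2-w_1}\norm\Delta+2W\nu e.
\end{equation}

Next we compare $B_1$ and $B_2$. Let $\mathcal R_i(f)=F(f)-F(f_i)-B_i(f-f_i)$. If $\norm u=\min\{e,d_0\}$, then $f_1+u\in\DD$ and
\[
(B_1-B_2)u=\mathcal R_2(f_1+u)-\mathcal R_2(f_1)-\mathcal R_1(f_1+u).
\]
By \eqref{b1}, this has norm at most $(3\gamma+4)e^2$. Since $e\le d$, it follows that $\norm{B_1-B_2}\le Ce$. Consequently $B_1^*(w_2-w_1)=h+(B_1-B_2)^*w_2$ has norm at most $Ce$.

Choose $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_i=\chi(B_iB_i^*/\la)$. Then
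\[
\norm{(I-\chi_1)(w_2-w_1)}\le\la^{-1/2}\norm{B_1^*(w_2-w_1)}\le Ce/\sqrt\la.
\]
By \eqref{b2} and Proposition~\ref{p:smooth},
\[
\norm{\chi_1(w_2-w_1)}\le\norm{\chi_1w_1}+\norm{\chi_2w_2}+W\norm{\chi_1-\chi_2}\le2R\psi(2\la)+Ce/\sqrt\la.
\]
Thus $\norm{w_2-w_1}\le C(e+\phi(\la))/\sqrt\la$. Now \eqref{mono} gives
\[
e^2\le C(e+\phi(\la))\norm\Delta/\sqrt\la+C\nu e,
\]
which implies the claim.
\end{proof}

\begin{proposition}[Entropy]\label{p:ent}
Under the hypotheses of Theorem~\ref{thm:upper}, if $m\ge m_0$ and $\Omega\neq\emptyset$, then $\log|\mathcal G|\le C\la_m^{-1/b}$.
\end{proposition}

\begin{proof}
We shall fix constants $\zeta\in(0,1)$ and $\mu_0\in(0,1]$ below. By \eqref{scales}, we may assume that $\la_m\le\mu_0$ and $\nu\le\zeta\phi(\la_m)$. On $\Omega$ we use the pseudometric
\[
\varrho(f,f')=\max\big\{\norm{F(f)-F(f')},\ \zeta^{-1}|n(f)-n(f')|\big\},\qquad n(f)=\norm{f-\fbar}^2.
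\]
All balls in this proof are $\varrho$-balls in $\Omega$ with centres in $\Omega$.

\emph{Step 1: the image of a ball is close to a subspace of small dimension.}
Let $\mu\in[\la_m,\mu_0]$, $\epsilon=\mu\psi(\mu)$ and $f_0\in\Omega$. Put $Q=1_{(\zeta^2\mu,\infty)}(B_{f_0}B_{f_0}^*)$. We claim that $\zeta$ and $\mu_0$ can be chosen so that, for a constant $q_1<1/\sqrt2$,
\begin{equation}\label{cone}
\norm{(I-Q)(F(f)-F(f_0))}\le q_1\epsilon\qquad\text{whenever }\varrho(f,f_0)\le\epsilon.
\end{equation}
In this step $C$ does not depend on $\zeta$ or $\mu_0$. Put $e=\norm{f-f_0}$, $\Delta=F(f)-F(f_0)$ and $p=B_{f_0}(f-f_0)$. Proposition~\ref{p:stab} gives $e\le C\phi(\mu)$. Since $\phi(\mu)^2=\psi(\mu)\epsilon$, this and \eqref{b1} yield
\begin{equation}\label{small}
\norm{(I-Q)p}\le\zeta\sqrt\mu\,e\le C\zeta\epsilon,\qquad\norm{\Delta-p}\le\tfrac\gamma2e^2+C\zeta\epsilon.
\end{equation}

If $\psi(0)=0$, choose $\mu_0$ with $\psi(\mu_0)\le\zeta$. Then $e^2\le C\zeta\epsilon$, so $\norm{(I-Q)\Delta}\le C\zeta\epsilon$. A small $\zeta$ gives \eqref{cone}.

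Otherwise $q=\gamma W<1/\sqrt2$, and we take $\mu_0=1$. The identity
\[
n(f)-n(f_0)=e^2+2\inner{w_{f_0},p}
\]
gives $e^2\le2W\norm p+\zeta\epsilon$. By \eqref{small}, there is a vector $\Delta'$ with
\[
\norm{\Delta-\Delta'}\le C\zeta\epsilon,\qquad\norm{\Delta'-p}\le q\norm p.
\]
The second inequality shows that the angle between $\Delta'$ and $p$ has sine at most $q$; if $p=0$, then $\Delta'=0$. Hence $\Delta'=sp+\Delta''$ with $|s|\le2$ and $\norm{\Delta''}\le q\norm{\Delta'}$. Using \eqref{small} again, we get $\norm{(I-Q)\Delta}\le(q+C\zeta)\epsilon$. A small $\zeta$ again gives \eqref{cone}. From now on $\zeta$ and $\mu_0$ are fixed.

\emph{Step 2: covering one ball.}
Choose $0<q_3<q_2<1$ with $q_2^2-q_3^2>2q_1^2$. On the ball of radius $\epsilon$ around $f_0$, consider the vector
\[
\big(Q(F(f)-F(f_0)),\ \zeta^{-1}(n(f)-n(f_0))\big).
\]
It has norm at most $2\epsilon$, and by \eqref{b3} it lies in a space of dimension at most $C\mu^{-1/b}$. We can therefore split the ball into at most $\exp(C\mu^{-1/b})$ cells, on each of which this vector varies by at most $q_3\epsilon$.

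We now use Rankin's counting argument \cite{Ran}. Suppose that a cell contains points $f_1,\dots,f_k$ at mutual distances greater than $q_2\epsilon$. The vectors $v_i=(I-Q)(F(f_i)-F(f_0))$ then satisfy $\norm{v_i-v_j}^2>(q_2^2-q_3^2)\epsilon^2$ for $i\ne j$. By \eqref{cone},
\[
k(k-1)(q_2^2-q_3^2)\epsilon^2\le\sum_{i,j}\norm{v_i-v_j}^2\le2k\sum_i\norm{v_i}^2\le2k^2q_1^2\epsilon^2.
\]
Hence $k\le C$. Take a maximal separated set in each cell. This covers the ball by at most $\exp(C\mu^{-1/b})$ balls of radius $q_2\epsilon$.

\emph{Step 3: iteration.}
Define $\mu_k$ by $\mu_k\psi(\mu_k)=q_2^k\mu_0\psi(\mu_0)$. The set $A(\Omega)$ has diameter at most $Ld$, the $j$th singular value of $G$ is at most $j^{-1/2}$, and $0\le n\le L^2W^2$ on $\Omega$. So $\Omega$ is covered by at most $C$ balls of radius $\mu_0\psi(\mu_0)$.

Apply Step~2 with $\mu=\mu_0,\mu_1,\dots$ as long as $\mu_k>\la_m$. We end with balls of radius at most $\la_m\psi(\la_m)=\delta_m$, so
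\[
\log|\mathcal G|\le C+C\sum_{k:\,\mu_k>\la_m}\mu_k^{-1/b}.
\]
By the doubling condition, each interval $(2^j\la_m,2^{j+1}\la_m]$ contains at most $C$ of the $\mu_k$. The sum is therefore at most $C\la_m^{-1/b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on a design for which the bound of Proposition~\ref{p:root} holds. Then $\|L_\rho^{1/2}-G\|\le2\nu_m$, so $f_\rho\in\Omega$. Put $v_f=S_\xx(A(f)-A(f_\rho))$. By the choice of $G$ and \eqref{scales},
\begin{equation}\label{emp}
\big|\norm{v_f}_m-\norm{F(f)-F(f_\rho)}\big|\le Ld\,m^{-1/2}\le C\delta_m.
\end{equation}
In particular, some $f^*\in\mathcal G$ has $\norm{v_{f^*}}_m\le C\delta_m$.

The set $\mathcal G$ depends only on the design, and every coordinate of $v_f$ has norm at most $Ld$. For each $f\in\mathcal G$, Bernstein's inequality \cite[Theorem~2.10]{BLM} gives, with conditional probability at least $1-2e^{-t}$,
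\[
|\inner{v_f,\boldsymbol\varepsilon}_m|\le\Sigma\norm{v_f}_m\sqrt{2t/m}+MLd\,t/m.
\]
Take $t=\log(4m|\mathcal G|)$. Then these bounds hold for all $f\in\mathcal G$ with conditional probability at least $1-1/(2m)$. Moreover, $t\le Cm\delta_m^2$ by Proposition~\ref{p:ent} and \eqref{scales}. The definition of $f_\zz$ now gives
\[
\norm{v_{f_\zz}}_m^2\le\norm{v_{f^*}}_m^2+2\inner{v_{f_\zz}-v_{f^*},\boldsymbol\varepsilon}_m\le C\delta_m\norm{v_{f_\zz}}_m+C\delta_m^2.
\]
By \eqref{emp}, $\norm{F(f_\zz)-F(f_\rho)}\le C\delta_m$. Proposition~\ref{p:stab} with $\la=\la_m$ yields $\norm{f_\zz-f_\rho}\le C\phi(\la_m)$. Finally, by \eqref{scales},
\[
\norm{A(f_\zz)-A(f_\rho)}_\rho\le\norm{F(f_\zz)-F(f_\rho)}+\nu\norm{f_\zz-f_\rho}\le C\delta_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tik}]
As in \cite{Neu,RBM}, we compare with the solution of a linearized problem. We use the empirical linearized problem, whereas \cite{RBM} uses its population version. In this proof, $o(1)$ denotes quantities that tend to zero, uniformly, with the constant $c$ in \eqref{cond}.

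For $\la\le1$ we have $\psi(1)\la\le\phi(\la)\le\psi(1)\sqrt\la$. So \eqref{cond} gives $m^{-1/2}\le o(1)\la^{1+1/(2a)}$. Hence $m$ is large, $\nu_m=o(1)\la$, and $\nu_m\le\phi(\la)$. Put
\[
B_\xx=S_\xx A'(f_\rho),\qquad T_\xx=B_\xx^*B_\xx,
\]
\[
\mathcal S_T=\|(T+\la)^{-1/2}B_\xx^*\boldsymbol\varepsilon\|,\qquad\mathcal S_K=\|(L_\rho+\phi(\la)^2)^{-1/2}S_\xx^*\boldsymbol\varepsilon\|.
\]
We work on the event of Proposition~\ref{p:root} and on the events of Proposition~\ref{p:noise} for $\mathcal S_T$ and $\mathcal S_K$, each taken at level $\eta/2$. Since $b\ge a$, we then have
\[
\mathcal S_T+\mathcal S_K\le C\phi(\la)^{-1/a}m^{-1/2}\log(4/\eta)=o(1)\la,
\]
and also $\norm{T_\xx-T}\le2L^2\nu_m=o(1)\la$. The latter bound shows that $(T_\xx+\la)^{-1}(T+\la)$ and $(T_\xx+\la)^{-1/2}(T+\la)^{1/2}$ have norm at most $1+o(1)$.

Let $u=f_\rho-\fbar$ and $h_0=(T_\xx+\la)^{-1}(B_\xx^*\boldsymbol\varepsilon-\la u)$. Since $\phi(t)$ and $t/\phi(t)$ are non-decreasing, $\|\la(T+\la)^{-1}u\|\le R\phi(\la)$. Also $\|(T+\la)^{-1/2}u\|\le W$. Therefore
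\begin{equation}\label{h0}
\norm{h_0}\le2R\phi(\la)+2\mathcal S_T/\sqrt\la,\qquad\|(T_\xx+\la)^{1/2}h_0\|\le(W+o(1))\la.
\end{equation}
In particular, $\norm{h_0}\le C\sqrt\la\le d_0$ and $\norm{B_\xx h_0}_m\le(W+o(1))\la$.

Put $\mathcal R(h)=A(f_\rho+h)-A(f_\rho)-A'(f_\rho)h$ and $\xi=\boldsymbol\varepsilon-B_\xx h_0$. Since $B_\xx^*\xi=\la(h_0+u)$, the functional in \eqref{tik} at $f_\rho+h$ equals
\[
\norm{B_\xx(h-h_0)+S_\xx\mathcal R(h)}_m^2+\la\norm{h-h_0}^2-2\inner{S_\xx\mathcal R(h),\xi}_m
\]
plus a term that does not depend on $h$. Take $h=f_{\zz,\la}-f_\rho$ and compare with $h_0$:
\begin{equation}\label{basic}
\la\norm{h-h_0}^2\le2\inner{S_\xx(\mathcal R(h)-\mathcal R(h_0)),\xi}_m+\norm{S_\xx\mathcal R(h_0)}_m^2.
\end{equation}

Let $\omega(h)=\frac\gamma2\norm h^2+2L\phi(\la)\norm h$. For every $h\in\DD-f_\rho$ we have $\norm{\mathcal R(h)}\le2L\norm h$. So $\omega(h)$ bounds both $\norm{S_\xx\mathcal R(h)}_m$ and $\|(L_\rho+\phi(\la)^2)^{1/2}\mathcal R(h)\|$. Hence
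\[
|\inner{S_\xx\mathcal R(h),\xi}_m|\le\omega(h)\big(\mathcal S_K+\norm{B_\xx h_0}_m\big)\le W'\la\,\omega(h),\qquad W'=W+o(1).
\]
Fix $c$ so small that $\gamma W'\le(1+\gamma W)/2$. Since $\omega(h_0)\le C\sqrt\la\norm{h_0}$, inequality \eqref{basic} gives
\[
(1-\gamma W')\norm h^2\le C(\norm{h_0}+\phi(\la))\norm h+C(\norm{h_0}+\phi(\la))^2.
\]
Thus $\norm h\le C(\norm{h_0}+\phi(\la))$. Now use \eqref{h0} and the bound of Proposition~\ref{p:noise} for $\mathcal S_T$.
\end{proof}

\section{Proof of lower rates}

Except in the proof of Theorem~\ref{thm:tiklower}, the noise is Gaussian with covariance $\sigma^2I$, where $\sigma$ is small enough for Assumption~\ref{as:noise}. The Kullback--Leibler divergence between the laws of the samples with regression functions $g$ and $g'$ is then $m\norm{g-g'}_\rho^2/(2\sigma^2)$.

We use Fano's inequality in the following form. If each of $J$ laws has divergence at most $\mathcal K$ from one reference law, then every test between them errs, under one of them, with probability at least $1-(\mathcal K+\log2)/\log J$.

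In the examples, $Y=\RR$, $X$ is finite and $\HH_2=\ell^2(X)$. Thus $L_\rho$ is diagonal, with the point masses of $\rho_X$ as entries. We bound effective dimensions by means of $t/(t+\la)\le(t/\la)^{1/a}$, valid for $a\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As in \cite{RBM}, the alternatives are obtained as fixed points. A smooth spectral window replaces the range invariance used there.

Let $\la=\la_m$ and $N=\lceil\la^{-1/b}\rceil$. By (ii), $t_j\le(2\beta/j)^b$. Together with (iii), this places $t_{N+1},\dots,t_{2N}$ in an interval $[c_1\la,c_2\la]$. Let $V$ be the span of the corresponding eigenvectors. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[c_1,c_2]$ and supported in $[c_1/2,2c_2]$.

Let $s>0$ be small, and let $v\in V$ with $\norm v\le s\phi(\la)$. The map
\[
\Phi(f)=\fbar+\chi(T_f/\la)v
\]
sends $\mathcal B(\fbar,s\phi(\la))$ into itself. By (i) and Proposition~\ref{p:smooth}, its Lipschitz constant is at most $Cs\psi(\la)\le\frac18$. Let $f_v$ be its fixed point. Since $\Phi(\fbar)=\fbar+v$,
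\begin{equation}\label{fv}
\norm{f_v-\fbar-v}\le s\phi(\la)/8.
\end{equation}

We have $f_v-\fbar=\phi(T_{f_v})g$ with $g=(\chi(\cdot/\la)/\phi)(T_{f_v})v$. The support of $\chi$ and the doubling condition give $\norm g\le Cs$ and $\norm{\psi(T_{f_v})g}\le Cs$. Assumption~\ref{as:nl} follows from (i). So for small $s$ and large $m$, the distribution with solution $f_v$ belongs to $\PP_{\phi,b}$. Moreover,
\[
\norm{A(f_v)-A(\fbar)}_\rho\le\|T_{f_v}^{1/2}\chi(T_{f_v}/\la)v\|+\tfrac\gamma2s^2\phi(\la)^2\le Cs\delta_m.
\]
Its divergence from the law with solution $\fbar$ is thus at most $Cs^2m\delta_m^2\le Cs^2N$.

By a volume comparison, there are $2^N$ such vectors $v$ at mutual distances at least $s\phi(\la)/2$. By \eqref{fv}, the corresponding $f_v$ are at mutual distances at least $s\phi(\la)/4$. Fano's inequality shows that every estimator has error at least $s\phi(\la)/8$, for one of them, with probability at least $1-Cs^2-1/N$.
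\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiklower}]
Define $t$ by $t^{1/r+1/a}=m^{-1/2}/12$, so that $t$ is a constant multiple of $m^{-r/(2+2r/a)}$. Put $\la_*=t^{1/r}\ge t^2$ and $N=\lfloor t^{-2/a}/2\rfloor$. Let $X=\{0,\dots,N\}$. Each point $j\ge1$ has mass $t^2$, and the point $0$ has the remaining mass $p_0\ge\frac12$. Then $\NN_{L_\rho}(\la)\le2\la^{-1/a}$.

Let $\HH_1=\RR\times\RR^N$, $\fbar=0$, $\DD=[-2,2]\times\mathcal B(0,2)$, and
\[
A(u,v)=\big(\sqrt{\la_*}\,u,\ \Gamma(v)\big),\qquad\Gamma(v)=\frac{\norm v}{t+\norm v}\,v.
\]
This map is injective and $C^1$, with $\norm{A'}\le1$ and $\Gamma'(0)=0$. Take $f_\rho=(u^*,0)$ with $u^*=R(p_0\la_*)^r\ge Rt/2$. The noise is zero at the point $0$ and a symmetric sign at the other points.

The remainder in Assumption~\ref{as:nl} has norm $t\norm{\Gamma(v)}\le\norm v^2$. The only non-zero eigenvalue of $T$ is $p_0\la_*$, and $f_\rho$ is an eigenvector for it. Hence $\rho\in\PP^a_{\phi,b}$.

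Let $\hat p_j$ be the empirical frequencies, and put $Z_j=\frac1m\sum_{i:x_i=j}\varepsilon_i$ for $j\ge1$. Up to a constant, the functional in \eqref{tik} is the sum of
\[
\hat p_0\la_*(u-u^*)^2+\la u^2\qquad\text{and}\qquad J(v)=\sum_{j\ge1}\hat p_j\Gamma_j(v)^2-2\inner{Z,\Gamma(v)}+\la\norm v^2.
\]
If $\la\ge\la_*$, the minimizer of the first part satisfies $|u-u^*|\ge u^*/2\ge Rt/4$.

It remains to treat $\la\le\la_*$. Since $mt^2$ grows like a positive power of $m$, Chernoff's bound gives $t^2/2\le\hat p_j\le2t^2$ for all $j\ge1$, with probability tending to one. Given such a design, the $Z_j$ are independent, with $\EE Z_j^2=\hat p_j/m$ and $\EE Z_j^4\le3(\hat p_j/m)^2$. By Chebyshev's inequality, with conditional probability at least $1-C/N$,
\[
\norm Z\ge\tfrac t2\sqrt{N/m}\ge3t\la_*.
\]
On this event, for every $\la\le\la_*$,
\[
J(tZ/\norm Z)\le\tfrac12t^4-t\norm Z+\la t^2\le-\tfrac12t\norm Z.
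\]
On the other hand, $J(v)\ge-2\norm Z\norm v^2/t$ for all $v$. Every minimizer therefore has $\norm v\ge t/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (i) and (ii)]
Let $s_j=2^{-j}$, and choose $j(m)\to\infty$ with $s_{j(m)}\ge\epsilon_m$ for large $m$. Given $\iota>0$, there is a smooth, odd, strictly increasing function $q$ on $[-2,2]$ with
\[
|q''|\le\iota,\qquad q'(\pm s_j)=0\quad(j\ge1),\qquad m\,q(s_{j(m)})^2\to0.
\]
To construct it, let $q'$ be an even sum of non-negative bumps, one for each gap between the points $s_j$, with heights that decrease fast enough. The last property can be met because each $j$ equals $j(m)$ for only finitely many $m$. Let $X$ consist of two points of mass $\frac12$, and let $\fbar=0$.

For (i), take $A(f)=\sqrt2\,(f^2/2,\ q(f))$ on $[-2,2]$ and $f_\rho=\pm s_j$. Then $T=s_j^2$, so the source element has modulus $s_j^{1-2r}$. This is at most $R$ for large $j$.

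For (ii), take $A(u,v)=\sqrt2\,(u+v^2/2,\ q(v))$ on $[-2,2]^2$ and $f_\rho=(1,\pm s_j)$. Then $T=f_\rho\otimes f_\rho$. So the source condition holds with $W=1$ and $R=1/\psi(1)$. Assumption~\ref{as:nl} holds with $\gamma=\sqrt{1+\iota^2}$, which is at most $\theta$ for small $\iota$.

In both cases $T$ has rank one and bounded norm, so Assumption~\ref{as:dim} holds. For $j=j(m)$, the two solutions are at distance at least $2\epsilon_m$. The divergence between the two laws is $2m\,q(s_j)^2/\sigma^2$, which tends to zero. By Pinsker's inequality so does their total variation distance, and \eqref{norate} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (iii)]
We construct exponentially many admissible solutions, at each of which $T$ is nearly of rank one. Write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms on $\RR^J$, and $e_1,\dots,e_J$ for the standard basis. The constants in Step~1 are absolute.

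\emph{Step 1: a model map.}
Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For small $\iota>0$ put
\[
P(x)=(x_i^2)_i,\qquad H(x)=\big(2x_i\chi(|x-e_i|)\big)_i,\qquad\Phi_0=(1-\iota)P+\iota H.
\]
At most one coordinate of $H(x)$ is non-zero. We have $\Phi_0(e_j)=(1+\iota)e_j$ and $\Phi_0'(e_j)h=2h_je_j$. With $x=e_j+h$, the Taylor remainder of $\Phi_0$ at $e_j$ is
\[
\mathcal R=(1-\iota)P(h)+\iota\Gamma,\qquad\Gamma=H(x)-2x_je_j.
\]
The vector $\Gamma$ vanishes for $|h|\le\frac14$, and $|\Gamma|_1\le5+2|h|$ always. So $|\Gamma|_1$ and $|\mathcal R|_1$ are at most $C|h|^2$. To bound $|\mathcal R|$ we distinguish two cases.

Suppose that $|x-e_i|\ge\frac12$ for all $i\ne j$. Then $\Gamma=\Gamma_je_j$, with
\[
\Gamma_j\le2\max\{-x_j,0\}\le h_j^2/2.
\]
Hence $\inner{P(h),\Gamma}\le|h|^4/2$. Since $|P(h)|\le|h|^2$, we get $|\mathcal R|^2\le(1-\iota+C\iota^2)|h|^4$.

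Suppose instead that $|x-e_i|<\frac12$ for some $i\ne j$. Then $|h_i|,|h_j|\ge\frac12$ and $|h|\le2$. Hence
\[
|P(h)|^2\le|h|^4-2h_i^2h_j^2\le\tfrac{127}{128}|h|^4,
\]
and $|\mathcal R|\le(\sqrt{127/128}+C\iota)|h|^2$.

Fixing $\iota$ small enough, we obtain a constant $\theta_0\in[\frac12,1)$ such that in both cases
\begin{equation}\label{rem}
|\mathcal R|\le\theta_0|h|^2,\qquad|\mathcal R|_1\le C|h|^2.
\end{equation}

Now put $\Phi(x)=\chi(|x|/24)\Phi_0(x)$. Its derivative is bounded from $\ell^2$ to $\ell^1$ by an absolute constant. Its remainder at $e_j$ also satisfies \eqref{rem}. Indeed, it equals $\mathcal R$ for $|x|\le6$. For $|x|>6$ we have $|h|\ge5$, and the remainder is a convex combination of $\mathcal R$ and $-(1+\iota+2h_j)e_j$. The last vector has norm at most $2+2|h|\le|h|^2/2$.

\emph{Step 2: compressing the data space.}
For fixed $\delta>0$ and large $N$, there are $J\ge e^{c_\delta N}$ unit vectors $u_j\in\RR^N$ with $|\inner{u_i,u_j}|\le\delta$ for $i\ne j$. This follows by choosing random signs and applying Hoeffding's inequality. The linear map $U$ with $Ue_j=u_j$ satisfies $|Ux|^2\le|x|^2+\delta|x|_1^2$. By \eqref{rem}, for a small absolute $\delta$ the remainder of $U\Phi$ at each $e_j$ is at most $\theta_*|h|^2$, with an absolute constant $\theta_*<1$. The derivative of $U\Phi$ is bounded by an absolute constant.

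\emph{Step 3: the problem.}
Let $s=c_0m^{-1/(4+2/a)}$ and $N=\lfloor s^{-2/a}/2\rfloor$. Let $\HH_1=\RR^J$, $\fbar=0$ and $\DD=\mathcal B(0,2)$. The set $X$ consists of $N$ points of mass $s^2$, then $J$ points of mass $p=s^2J^{-b}$, and one point with the remaining mass. On these three groups put
\[
A(f)=\big(s\,U\Phi(f/s),\ f,\ 0\big).
\]
This operator is smooth and injective, and $\norm{A'}\le C$. Also $\NN_{L_\rho}(\la)\le3\la^{-1/a}$.

At $f_\rho=se_j$, Assumption~\ref{as:nl} holds with $\gamma=2\theta_*$, and $T=4s^2e_j\otimes e_j+pI$. Thus the source condition holds with $R=W=\frac12$, and $\NN_T(\la)\le C\la^{-1/b}$. All $J$ distributions therefore belong to $\PP^a_{\phi,b}$, with $\gamma W=\theta_*$.

Their solutions are at mutual distance $\sqrt2\,s$, and $\norm{A(se_j)}_\rho\le Cs^2$. So their divergences from the law with regression function zero are at most
\[
Cms^4=Cc_0^{4+2/a}s^{-2/a}.
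\]
For small $c_0$ this is at most $\frac14\log J$. By Fano's inequality, every estimator has error at least $s/\sqrt2$, for one of the $J$ distributions, with probability at least $\frac12$.
\end{proof}

\end{document}
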